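\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\spt}{\operatorname{spt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\emps}{\varnothing}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\balpha}{\pmb{\alpha}}

\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of the Gauss Image Measure]{A Short Proof of the Uniqueness of the Gauss Image Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Semenov's theorem that if convex bodies $K$ and $L$ have the same Gauss image measure with respect to $\lambda$, then the radial Gauss image maps of their polars agree $\lambda$-almost everywhere. The proof rests on one set identity, which writes the set of disagreement as a countable union of differences of nested compact sets. It applies to every finite measure $\lambda$ and to every strictly monotone submeasure, it does not require the Gauss image measures to be additive, and it gives pointwise equality outside a single null set. The theorem was originally stated for arbitrary submeasures, and a three-point example shows that it is false in that generality. As an application, we recover uniqueness up to dilation on the rectifiable path connected components of the support of $\lambda$.
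\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Aleksandrov \cite{Aleks} characterized the measures on the sphere that arise as the integral curvature of a convex body, and proved that the integral curvature determines the body up to dilation. B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{GIP} placed this result in a wider setting. Let $\kno$ be the class of convex bodies in $\rn$ with the origin in their interior. For $K\in\kno$ and $\omega\subset\sn$, let $\balpha_K(\omega)$ be the set of outer unit normals at the boundary points of $K$ whose directions lie in $\omega$. A measure or submeasure $\lambda$ on $\sn$ then gives rise to the \emph{Gauss image measure} $\lambda(K,\omega)=\lambda(\balpha_K(\omega))$. The integral curvature is the case of Lebesgue measure, and the dual curvature measures of \cite{HLYZ} are further examples. The following question was posed in \cite{GIP}.

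\smallskip
\noindent\textbf{The Gauss Image Problem.} \textit{For which pairs $\lambda,\mu$ does the equation $\lambda(K,\cdot)=\mu$ have a solution $K\in\kno$, and how are two solutions related?}
\smallskip

For Lebesgue measure, Oliker \cite{Oliker} and Bertrand \cite{Ber16} reproved Aleksandrov's theorem and connected it with optimal transport. For absolutely continuous $\lambda$, existence was obtained in \cite{GIP} under the Aleksandrov relation, along with uniqueness up to dilation when $\lambda$ is positive on nonempty open sets. Existence under a weaker relation was proved by Semenov \cite{SemWeak} for discrete $\mu$, and then by Bertrand \cite{Ber23} without that restriction. Schneider \cite{SchPC} treated the analogous problem for pseudo-cones.

Uniqueness for general $\lambda$ is the subject of Semenov's paper \cite{Sem}. Its main result, \cite[Theorem 1.1]{Sem}, asserts the following. If $\lambda$ is a submeasure and $\lambda(K,\cdot)$, $\lambda(L,\cdot)$ are finite Borel measures, then these measures coincide exactly when
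\begin{equation}\label{eq:sym}
\lambda\big(\balpha_K(\omega)\triangle\balpha_L(\omega)\big)=0\qquad\text{for every Borel set }\omega\subset\sn .
\end{equation}
The proof there first reduces to small spherically convex sets $\omega$. It then deforms $K$ into $L$ through harmonic means and follows the image of $\partial\omega$, using a Lipschitz estimate in the Hausdorff metric in place of a degree argument. Bertrand \cite[Theorem 1.5]{Ber23} gave a shorter proof of \eqref{eq:sym} in the framework of optimal transport, but only for absolutely continuous measures $\lambda$.

\medskip

In this work we prove the theorem by comparing $K$ with the rational dilates of $L$. Call a submeasure \emph{strictly monotone} if $\lambda(B\setminus A)=0$ whenever $A\subset B$ are compact and $\lambda(A)=\lambda(B)$. Every finite measure has this property. We write $K^*$ for the polar body of $K$.

\begin{thm}\label{main}
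Let $K,L\in\kno$. Let $\lambda$ be a finite measure, or more generally a strictly monotone submeasure, on the Lebesgue measurable subsets of $\sn$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\lambda(K,\cdot)=\lambda(L,\cdot)$;
\item[(ii)] $\lambda(\balpha_K(\omega)\triangle\balpha_L(\omega))=0$ for every Borel set $\omega\subset\sn$;
\item[(iii)] $\balpha_{K^*}(v)=\balpha_{L^*}(v)$ for all $v$ outside a Borel set $N$ with $\lambda(N)=0$.
\end{enumerate}
The implications \textup{(iii)}$\Leftrightarrow$\textup{(ii)}$\Rightarrow$\textup{(i)} hold for every submeasure.
\end{thm}

In two respects this says more than \cite[Theorem 1.1]{Sem}. It includes the pointwise statement (iii). It also does not assume that $\lambda(K,\cdot)$ and $\lambda(L,\cdot)$ are additive; whether that assumption can be removed is asked in \cite[Section 4]{Sem}.

In one respect it says less, since (i)$\Rightarrow$(ii) is not claimed for arbitrary submeasures. This is unavoidable, because the statement in \cite{Sem} is false in that generality.

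\begin{thm}\label{counter}
For every $n\ge2$ there are polytopes $K,L\in\kno$ and a submeasure $\lambda$ on $\sn$ such that $\lambda(K,\cdot)$ and $\lambda(L,\cdot)$ are the same finite Borel measure, while \eqref{eq:sym} fails.
\end{thm}

Strict monotonicity is used tacitly in \cite{Sem}. The proof of \cite[Lemma 5.8]{Sem} passes from $A\subset B$ and $\lambda(B\setminus A)>0$ to $\lambda(A)\neq\lambda(B)$, a step that is valid for finite measures but not for all submeasures. Theorem \ref{main} is thus the theorem of \cite{Sem} with this hypothesis made explicit.

The proof of Theorem \ref{main} can be described in a few lines. Let $\omega_t$ be the set of directions in which $K$ extends at least as far as $tL$. Then $\balpha_L(\omega_t)\subset\balpha_K(\omega_t)$, so under (i) these two sets differ by a null set. On the other hand, every $v$ with $\balpha_{K^*}(v)\not\subset\balpha_{L^*}(v)$ lies in this difference for a whole interval of values of $t$, hence for a rational one. No deformation, approximation, transport plan, integration or differentiability theorem is involved.

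The inclusion just used is not new. It goes back to Aleksandrov, it underlies the uniqueness proof of \cite[Lemma 3.8]{GIP}, and its analogue for convex functions is the basis of McCann's uniqueness theorem for monotone maps \cite{McCann}. The closest earlier argument is \cite[Lemma 5.8]{Sem}, which Semenov applies to countably many dilates in the last step of his proof. Our inequalities \eqref{eq:K} and \eqref{eq:L} are, after taking logarithms, the familiar relations between Kantorovich potentials in \cite{Oliker,Ber16}. What we add is the identity \eqref{eq:identity}. It shows directly that the differences exhaust the set of disagreement, and this makes the earlier steps of \cite{Sem} unnecessary.

The geometric consequences in \cite[Theorems 1.2 and 1.3]{Sem} also have short proofs, in the following form. Here $h_K$ is the support function of $K$.

\begin{thm}\label{appl}
Let $K,L,\lambda$ be as in Theorem \ref{main}, with $\lambda(K,\cdot)=\lambda(L,\cdot)$. Then $\balpha_{K^*}(v)\cap\balpha_{L^*}(v)\neq\emps$ for every $v\in\spt\lambda$, and $h_K/h_L$ is constant on each rectifiable path connected component of $\spt\lambda$.
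\end{thm}

Section \ref{sec:prel} fixes notation and Section \ref{sec:prop} proves the set identity. Section \ref{sec:measure} discusses submeasures and proves Theorem \ref{counter}. Theorem \ref{main} is proved in Section \ref{sec:proof}, from Lemma \ref{key} and the definitions alone. In Section \ref{sec:appl} we prove Theorem \ref{appl} and record a uniqueness statement that does hold for arbitrary submeasures.

\section{Preliminaries}\label{sec:prel}

Let $K\in\kno$. Its \emph{radial function} and \emph{support function},
\[
\rho_K(u)=\max\{a: au\in K\},\qquad h_K(v)=\max\{x\cdot v: x\in K\},
\]
are positive and continuous on $\sn$. The \emph{polar body} $K^*$ satisfies $h_{K^*}=1/\rho_K$ and $\rho_{K^*}=1/h_K$. For all $u,v\in\sn$,
\begin{equation}\label{eq:basic}
\rho_K(u)\,u\cdot v\le h_K(v).
\end{equation}
The \emph{radial Gauss image} $\balpha_K(u)$ is the set of $v\in\sn$ for which equality holds, and $\balpha_K(\omega)=\bigcup_{u\in\omega}\balpha_K(u)$. The equality is unchanged when $(K,u,v)$ is replaced by $(K^*,v,u)$. Hence $v\in\balpha_K(u)$ if and only if $u\in\balpha_{K^*}(v)$, and
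\begin{equation}\label{eq:dual}
v\in\balpha_K(\omega)\iff \balpha_{K^*}(v)\cap\omega\neq\emps .
\end{equation}
In other words, $\balpha_{K^*}(v)$ is the set of directions of the points at which $x\cdot v$ attains its maximum over $K$. In particular, it is never empty.

The pairs $(u,v)$ giving equality in \eqref{eq:basic} form a compact set, so $\balpha_K$ takes compact sets to compact sets. It takes Borel sets to Lebesgue measurable sets; see Schneider \cite[Section 2.2]{Sch}. We need this last fact only so that $\lambda(K,\omega)$ is defined for all Borel sets $\omega$.

\section{A Property of the Radial Gauss Image Map}\label{sec:prop}

Given $K,L\in\kno$, put
\[
f=\frac{\rho_K}{\rho_L},\qquad g=\frac{h_K}{h_L},\qquad \omega_t=\{u\in\sn: f(u)\ge t\},
\]
and
\[
E(K,L)=\{v\in\sn:\balpha_{K^*}(v)\not\subset\balpha_{L^*}(v)\}.
\]

\begin{lem}\label{key}
For every $t$, the sets $\balpha_L(\omega_t)$ and $\balpha_K(\omega_t)$ are compact and $\balpha_L(\omega_t)\subset\balpha_K(\omega_t)$. Moreover,
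\begin{equation}\label{eq:identity}
E(K,L)=\bigcup_{t\in\mathbb Q}\big(\balpha_K(\omega_t)\setminus\balpha_L(\omega_t)\big).
\end{equation}
\end{lem}

\begin{proof}
The two sets are compact because $\omega_t$ is. If $u\in\balpha_{K^*}(v)$, then \eqref{eq:basic} for $L$ gives
\[
h_K(v)=\rho_K(u)\,u\cdot v=f(u)\,\rho_L(u)\,u\cdot v\le f(u)\,h_L(v).
\]
Thus
\begin{equation}\label{eq:K}
g(v)\le f(u)\quad\text{for }u\in\balpha_{K^*}(v),\quad\text{with equality if and only if }u\in\balpha_{L^*}(v).
\end{equation}
Exchanging $K$ and $L$ replaces $f$ and $g$ by their reciprocals, so
\begin{equation}\label{eq:L}
f(u)\le g(v)\quad\text{for }u\in\balpha_{L^*}(v).
\end{equation}
By \eqref{eq:dual}, and since $\balpha_{K^*}(v)$ is never empty, \eqref{eq:L} and \eqref{eq:K} give
\begin{equation}\label{eq:sandwich}
\balpha_L(\omega_t)\subset\{g\ge t\}\subset\balpha_K(\omega_t).
\end{equation}

Let $v\in E(K,L)$ and take $u\in\balpha_{K^*}(v)\setminus\balpha_{L^*}(v)$. By \eqref{eq:K} there is a rational $t$ with $g(v)<t<f(u)$. Then $v\in\balpha_K(\omega_t)$ because $u\in\omega_t$, and $v\notin\balpha_L(\omega_t)$ by \eqref{eq:sandwich}. The reverse inclusion in \eqref{eq:identity} is immediate from \eqref{eq:dual}.
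\end{proof}

\section{Submeasures and Related Measure Theory}\label{sec:measure}

We use the same notion of submeasure as \cite{GIP,Sem}.

\begin{defi}
A \emph{submeasure} is a function $\lambda$ from the Lebesgue measurable subsets of $\sn$ to $[0,\infty)$ that vanishes on $\emps$, is monotone, and is countably subadditive. It is \emph{strictly monotone} if, for compact sets $A\subset B$,
\begin{equation}\label{eq:strict}
\lambda(A)=\lambda(B)\quad\Longrightarrow\quad\lambda(B\setminus A)=0 .
\end{equation}
Its \emph{support} $\spt\lambda$ is the set of points all of whose open neighborhoods have positive submeasure.
\end{defi}

If $\nu$ is a finite measure, then $\nu$ and $\sqrt{\nu}$ are strictly monotone submeasures. The maximum of two finite measures is a submeasure, but it need not be strictly monotone. This is the source of the counterexample.

\begin{proof}[Proof of Theorem \ref{counter}]
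Let $e_1,\dots,e_n$ be the standard basis, let $c=(e_1+e_2)/\sqrt2$, and put
\[
K=\conv\{\pm2e_1,\pm e_2,\pm e_3,\dots,\pm e_n\},\qquad
L=\conv\{\pm e_1,\pm2e_2,\pm e_3,\dots,\pm e_n\}.
\]
With $\delta_p$ the unit mass at $p$, define
\[
\lambda(A)=\max\{\delta_{e_1}(A)+\delta_{e_2}(A),\ \delta_c(A)\}.
\]
For $v\in\{e_1,e_2,c\}$, the function $x\cdot v$ has its maximum over each body at a single vertex, and
\[
\balpha_{K^*}(e_i)=\balpha_{L^*}(e_i)=\{e_i\}\quad(i=1,2),\qquad
\balpha_{K^*}(c)=\{e_1\},\qquad \balpha_{L^*}(c)=\{e_2\}.
\]
By \eqref{eq:dual}, for every $\omega$,
\begin{align*}
\lambda(K,\omega)&=\max\{\delta_{e_1}(\omega)+\delta_{e_2}(\omega),\ \delta_{e_1}(\omega)\},\\
\lambda(L,\omega)&=\max\{\delta_{e_1}(\omega)+\delta_{e_2}(\omega),\ \delta_{e_2}(\omega)\}.
\end{align*}
So $\lambda(K,\cdot)$ and $\lambda(L,\cdot)$ both equal the measure $\delta_{e_1}+\delta_{e_2}$. However, $c\in\balpha_K(e_1)\setminus\balpha_L(e_1)$ and $\lambda(\{c\})=1$, so \eqref{eq:sym} fails for $\omega=\{e_1\}$.
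\end{proof}

\begin{rmk}
Both conclusions of Theorem \ref{appl} also fail for general submeasures. Keep $K$ and $L$, let $V=\{\pm e_1,\dots,\pm e_n\}$, let $\sigma$ be the uniform probability measure, and take $\lambda(A)=\max\{\#(A\cap V),\sigma(A)\}$. We have $\balpha_K(\omega)\cap V=\omega\cap V$. If $\omega\cap V=\emps$, then each vector in $\balpha_K(\omega)$ is orthogonal to an edge of $K$, so $\sigma(\balpha_K(\omega))=0$. Hence $\lambda(K,\omega)=\#(\omega\cap V)$, and the same holds for $L$. Yet $\spt\lambda=\sn$, the sets $\balpha_{K^*}(c)$ and $\balpha_{L^*}(c)$ are disjoint, and $K$ is not a dilate of $L$.
\end{rmk}

If one of the two bodies is smooth, then strict monotonicity follows from the hypotheses of \cite[Theorem 1.1]{Sem}, so in this case that theorem holds as stated.

\begin{prop}\label{smooth}
Let $\lambda$ be a submeasure and let $K\in\kno$ have a unique outer unit normal at each boundary point. If $\lambda(K,\cdot)$ is a measure, then $\lambda$ is a measure on the Borel sets, and hence is strictly monotone.
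\end{prop}

\begin{proof}
Here $\balpha_K$ is a single-valued surjection of $\sn$ with compact graph, so it is continuous. Therefore $\lambda(A)=\lambda(K,\balpha_K^{-1}(A))$ for every Borel set $A$, and the right side is countably additive in $A$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set on which $\balpha_{K^*}$ and $\balpha_{L^*}$ differ is $N=E(K,L)\cup E(L,K)$. It is a Borel set by Lemma \ref{key}.

(i)$\Rightarrow$(iii). The compact sets $\balpha_L(\omega_t)\subset\balpha_K(\omega_t)$ have the same submeasure by (i). So \eqref{eq:strict} gives
\begin{equation}\label{eq:null}
\lambda\big(\balpha_K(\omega_t)\setminus\balpha_L(\omega_t)\big)=0\qquad\text{for all }t.
\end{equation}
By \eqref{eq:identity} and countable subadditivity, $\lambda(E(K,L))=0$. By symmetry $\lambda(E(L,K))=0$, and so $\lambda(N)=0$.

The remaining implications do not use strict monotonicity.

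(ii)$\Rightarrow$(iii). Equation \eqref{eq:null} is a special case of (ii), and we conclude as before.

(iii)$\Rightarrow$(ii). By \eqref{eq:dual}, $\balpha_K(\omega)\triangle\balpha_L(\omega)\subset N$ for every $\omega$.

(ii)$\Rightarrow$(i). Monotonicity and subadditivity give $|\lambda(A)-\lambda(B)|\le\lambda(A\triangle B)$.
\end{proof}

\begin{rmk}
The proof of (i)$\Rightarrow$(iii) uses (i) only for compact sets and evaluates $\lambda$ only on Borel sets. It therefore applies to every finite Borel measure, whether or not that measure extends to the Lebesgue measurable sets.
\end{rmk}

\begin{rmk}
Property \eqref{eq:strict} is needed only for the pairs $\balpha_L(\omega_t)\subset\balpha_K(\omega_t)$ with $t$ rational, and for the corresponding pairs with $K$ and $L$ exchanged. Conversely, (ii) forces \eqref{eq:strict} for these pairs. So, for an arbitrary submeasure satisfying (i), this restricted form of strict monotonicity is necessary and sufficient for (ii).
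\end{rmk}

\section{Applications}\label{sec:appl}

Two points of a set lie in the same \emph{rectifiable path connected component} if they can be joined within the set by a curve of finite length. For $K,L\in\kno$ let
\[
Z(K,L)=\{v\in\sn:\balpha_{K^*}(v)\cap\balpha_{L^*}(v)\neq\emps\}.
\]
This set is compact, being a projection of the compact set of pairs $(u,v)$ that give equality in \eqref{eq:basic} for both bodies. The next lemma is a standard envelope argument. It replaces the estimates of \cite[Section 6]{Sem}; see Ford \cite{Ford} for a related uniqueness theorem for Kantorovich potentials.

\begin{lem}\label{curve}
The function $h_K/h_L$ is constant along every rectifiable curve in $Z(K,L)$.
\end{lem}

\begin{proof}
Let $\gamma$ be such a curve, parametrized by arc length. Then $\gamma$, $\varphi_K=\log h_K\circ\gamma$ and $\varphi_L=\log h_L\circ\gamma$ are Lipschitz, so all three are differentiable at almost every interior parameter $s$. Fix such an $s$ and take $u\in\balpha_{K^*}(\gamma(s))\cap\balpha_{L^*}(\gamma(s))$. Note that $u\cdot\gamma(s)>0$. By \eqref{eq:basic}, both $\varphi_K-\log(u\cdot\gamma)$ and $\varphi_L-\log(u\cdot\gamma)$ have a local minimum at $s$. Hence
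\[
\varphi_K'(s)=\frac{u\cdot\gamma'(s)}{u\cdot\gamma(s)}=\varphi_L'(s).
\]
The Lipschitz function $\varphi_K-\varphi_L$ has derivative zero almost everywhere, so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
The complement of $Z(K,L)$ is open, and it is contained in the null set $N$ of Theorem \ref{main}. Hence $\spt\lambda\subset Z(K,L)$, and Lemma \ref{curve} applies.
\end{proof}

Finally, we return to the exact hypotheses of \cite[Theorem 1.1]{Sem}. Although \eqref{eq:sym} may fail under them, a counterpart of Theorem \ref{appl} remains true on the support of the Gauss image measure.

\begin{prop}\label{general}
Let $\lambda$ be any submeasure, let $K,L\in\kno$, and suppose that $\mu=\lambda(K,\cdot)=\lambda(L,\cdot)$ is a measure. Then $\balpha_K(u)\cap\balpha_L(u)\neq\emps$ for every $u\in\spt\mu$, and $\rho_K/\rho_L$ is constant on each rectifiable path connected component of $\spt\mu$.
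\end{prop}

\begin{proof}
Suppose that $\balpha_K(u)\cap\balpha_L(u)=\emps$. By \eqref{eq:K}, $g<f(u)$ on the compact set $\balpha_K(u)$, so there is $t<f(u)$ with $g<t$ on $\balpha_K(u)$. The sets
\[
U=\{f>t\}\setminus\balpha_{K^*}(\{g\ge t\}),\qquad \theta=\{f<t\}
\]
are open and disjoint, and $u\in U$. The definition of $U$, together with \eqref{eq:K} and \eqref{eq:L}, gives
\[
\balpha_K(U\cup\theta)\subset\{g<t\}\subset\balpha_L(\theta).
\]
Hence $\mu(U)+\mu(\theta)\le\mu(\theta)$, so $\mu(U)=0$ and $u\notin\spt\mu$. This proves that $\spt\mu\subset Z(K^*,L^*)$. Now apply Lemma \ref{curve} to $K^*$ and $L^*$, for which $h_{K^*}/h_{L^*}=\rho_L/\rho_K$.
\end{proof}

\end{document}
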